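\documentclass[12pt,a4paper]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\LL}{\mathbb{L}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\veps}{\varepsilon}

\begin{document}

\begin{center}
{\large\bf A short proof of the large deviation principle for birth-death\\[2mm]
processes with a linear rate of downward jumps}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
Consider a birth-death process with an asymptotically linear death rate and a sublinear birth rate. Logachov, Suhov, Vvedenskaya and Yambartsev proved a large deviation principle in $\LL_1[0,1]$ for its trajectories under exponential and superexponential scalings. We give a short elementary proof of their theorem. The upper bound follows, for all Borel sets at once, from one exponential moment. The lower bound comes from trajectories that are monotone between the points of a grid. The same two estimates also give a large deviation principle under subexponential scalings, where the rate functional is not good.

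\section{Introduction and definitions}

A population in which deaths dominate births can become very large only through an unusual number of births, and it can stay large only through further births or through a shortage of deaths. The large deviation principle (LDP) studied in this paper assigns a price to each of these two effects.

Let $\xi(t)$, $t\ge0$, be the Markov process on $\mathbb{Z}^+=\{0,1,2,\dots\}$ with $\xi(0)=0$ which jumps from $x$ to $x+1$ at rate $\lambda(x)>0$ and from $x$ to $x-1$ at rate $\mu(x)$. Here $\mu(0)=0$ and $\mu(x)>0$ for $x\ge1$. Write $\eta=\lambda+\mu$. Throughout the paper,
\begin{equation}\label{rates}
\lim_{x\to\infty}\frac{\lambda(x)}{x^l}=P,\qquad
\lim_{x\to\infty}\frac{\mu(x)}{x}=Q,\qquad\text{where } P,Q>0,\ \ 0\le l<1.
\end{equation}
Given a positive scaling function $\varphi=\varphi(T)$ tending to infinity as $T\to\infty$, put
\[
\xi_T(t)=\frac{\xi(tT)}{\varphi(T)},\qquad 0\le t\le1.
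\]
The scaling is called exponential if
\begin{equation}\label{exp}
\lim_{T\to\infty}\frac{\ln\varphi(T)}{T}=k\in(0,\infty),
\end{equation}
and superexponential if
\begin{equation}\label{super}
\lim_{T\to\infty}\frac{\ln\varphi(T)}{T}=\infty.
\end{equation}
It is called subexponential if the limit is zero.

We view $\xi_T$ as a random element of $\LL=\LL_1[0,1]$ with the metric $\rho(f,g)=\int_0^1|f(t)-g(t)|\,dt$. The open ball of radius $\veps$ around $f$ is denoted by $\mathbb{U}_\veps(f)$. For a functional $I:\LL\to[0,\infty]$ we write $I(\BB)=\inf_{f\in\BB}I(f)$, with $I(\varnothing)=\infty$.

\begin{definition}\label{def}
The family $\xi_T$ satisfies an $(\LL,\rho)$-{\rm LDP} with normalizing function $\psi(T)\to\infty$ and rate functional $I$ if, for every Borel set $\BB\subseteq\LL$,
\[
-I({\rm int}(\BB))\le\liminf_{T\to\infty}\frac{\ln\PP(\xi_T\in\BB)}{\psi(T)}
\le\limsup_{T\to\infty}\frac{\ln\PP(\xi_T\in\BB)}{\psi(T)}\le-I({\rm cl}(\BB)).
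\]
The functional $I$ is good if the sets $\{f:I(f)\le r\}$, $0\le r<\infty$, are compact.
\end{definition}

Local LDPs, which describe the probabilities of small neighborhoods of a function, were obtained in \cite{VLSY18} for $\varphi(T)=T$ and in \cite{LSVY20} for subexponential scalings. The method goes back to \cite{MPY}. The LDP under \eqref{exp} and \eqref{super} is due to Logachov, Suhov, Vvedenskaya and Yambartsev \cite{LSVY}, and theirs is the only earlier proof known to us. They compare $\xi$ with a symmetric random walk, derive a local LDP by estimating the two Poisson components of the walk, and prove exponential tightness separately.

Our proof needs neither a local upper bound nor exponential tightness. We bound an exponential moment of the rate functional itself, evaluated at $\xi_T$. This device is familiar from the proof of Mogulskii's theorem in \cite[Section 5.1]{DZ}. To obtain the moment we multiply the jump rates by constants, which is a classical change of measure; see, for example, \cite[Section 3.1]{BFG}. We share with \cite{LSVY} the formula for the density of a trajectory, the observation that deaths cannot outnumber births, the idea of prescribing numbers of jumps on a partition, and the use of Helly's theorem. What is new is the choice of the change of measure and of the trajectories for the lower bound. No result of \cite{LSVY} is used.

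Section 2 states the theorem and two lemmas, and Section 3 proves them. In Section 4 we compare the two proofs and treat subexponential scalings. Section 5 contains a standard lemma on functions of finite variation.

\section{Notation, the main result}

Let $\VV$ consist of the functions $f:[0,1]\to[0,\infty)$ with finite total variation $\Var f$. An element of $\LL$ is said to lie in $\VV$ if it has a representative there. Write $f=f^+-f^-$ for the Jordan decomposition of $f\in\VV$ into non-decreasing functions, normalized by $f^+(0)=f(0)$ and $f^-(0)=0$. Thus $f^+(1)$ is the total ascent of $f$, counted from level zero:
\begin{equation}\label{ascent}
f^+(1)=\sup\Big\{f(t_0)+\sum_{j=1}^m\big(f(t_j)-f(t_{j-1})\big)_+\ :\ m\ge0,\ 0\le t_0<\dots<t_m\le1\Big\},
\end{equation}
where $z_+=\max(z,0)$. Put $f_\DD(t)=f(t+)$ for $t<1$ and $f_\DD(1)=f(1-)$. The function $f_\DD\in\VV$ equals $f$ almost everywhere and depends only on the class of $f$ in $\LL$. We write $f_\DD^+$ for $(f_\DD)^+$. Every sum in \eqref{ascent} for $f_\DD$ is a limit of such sums for $f$, so
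\begin{equation}\label{version}
f_\DD^+(1)\le f^+(1).
\end{equation}

The result to be proved is \cite[Theorem 2.2]{LSVY}.

\begin{theorem}\label{main}
Let \eqref{rates} hold together with \eqref{exp} or \eqref{super}. Set $\kappa=1/k$ in the first case and $\kappa=0$ in the second. Then $\xi_T$ satisfies an $(\LL,\rho)$-{\rm LDP} with normalizing function $\psi(T)=\varphi(T)\ln\varphi(T)$ and good rate functional
\begin{equation}\label{I}
I(f)=\begin{cases}
\displaystyle\kappa Q\int_0^1f(t)\,dt+(1-l)f_\DD^+(1),& f\in\VV,\\[2mm]
\infty,& f\notin\VV.
\end{cases}
\end{equation}
\end{theorem}

From now on $T$ is so large that $T\ge1$ and $\varphi>1$. We work with the unnormalized cost
\[
S_T(f)=QT\varphi\int_0^1f(t)\,dt+(1-l)f_\DD^+(1)\,\varphi\ln\varphi,\qquad f\in\VV.
\]
The next two lemmas hold under \eqref{rates} for every scaling function.

\begin{lemma}\label{upper}
For each $\theta\in(0,1)$ there is a constant $C$, independent of $T$, such that
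\[
\EE\, e^{\theta S_T(\xi_T)}\le e^{CT\varphi^\theta}.
\]
\end{lemma}

\begin{lemma}\label{lower}
For each $f\in\VV$ and $\veps>0$, as $T\to\infty$,
\[
\ln\PP\big(\xi_T\in\mathbb{U}_\veps(f)\big)\ge-S_T(f)-o(T\varphi).
\]
\end{lemma}

Two elementary properties of $\xi$ will be used. First, let $N_+$ and $N_-$ be the numbers of its upward and downward jumps on $[0,T]$. Since $N_+-N_-=\xi(T)\ge0$,
\begin{equation}\label{updown}
N_-\le N_+.
\end{equation}
These numbers are finite almost surely. Indeed, after $i$ births the state is at most $i$, at most $i$ deaths have occurred, and the birth rate is at most ${\rm const}\cdot(i+1)$. So the births are dominated by a Yule process, which does not explode. In particular, $\xi_T\in\VV$ almost surely.

Second, fix a nearest-neighbor sequence $0=y_0,y_1,\dots,y_n$ in $\mathbb{Z}^+$. Let $\nu_i$ be the rate of the jump $y_{i-1}\to y_i$, and let $u$ be the trajectory that makes these jumps at times $0<t_1<\dots<t_n<T$. Multiplying the densities of the holding times, the jump probabilities and the probability of no jump in $(t_n,T]$, we see that the law of $\xi$ on such trajectories is
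\begin{equation}\label{density}
\nu_1\cdots\nu_n\,\exp\Big\{-\int_0^T\eta(u(t))\,dt\Big\}\,dt_1\cdots dt_n .
\end{equation}

\section{Proof of Theorem \ref{main} and Lemmas \ref{upper}, \ref{lower}}

\noindent{\sc Proof of Theorem \ref{main}.}
In both cases $T\varphi/\psi\to\kappa<\infty$. Hence $S_T(f)/\psi\to I(f)$ for $f\in\VV$, and the terms $CT\varphi^\theta$ and $o(T\varphi)$ in the lemmas are $o(\psi)$. Let $\BB\subseteq\LL$ be a Borel set.

We begin with the upper bound. If $I(\BB)=\infty$, then $\BB$ misses $\VV$ and $\PP(\xi_T\in\BB)=0$. Otherwise fix $\theta\in(0,1)$. For large $T$ we have $T\varphi\ge\theta\kappa\psi$, and so $S_T\ge\theta\psi I$ everywhere on $\VV$. By Markov's inequality and Lemma \ref{upper},
\[
\PP(\xi_T\in\BB)\le\PP\big(S_T(\xi_T)\ge\theta\psi I(\BB)\big)\le\exp\{-\theta^2\psi I(\BB)+o(\psi)\}.
\]
Letting $T\to\infty$ and then $\theta\to1$, we get
\[
\limsup_{T\to\infty}\frac{\ln\PP(\xi_T\in\BB)}{\psi}\le-I(\BB)\le-I({\rm cl}(\BB)).
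\]

For the lower bound, take $f\in{\rm int}(\BB)\cap\VV$. Then $\BB$ contains a ball $\mathbb{U}_\veps(f)$, and Lemma \ref{lower} gives
\[
\liminf_{T\to\infty}\frac{\ln\PP(\xi_T\in\BB)}{\psi}\ge-I(f).
\]
This inequality is trivial for $f\notin\VV$, so we may take the supremum over all $f\in{\rm int}(\BB)$.

Finally, $I$ is good by Helly's theorem; see Lemma \ref{good}. \hfill$\Box$

\bigskip
\noindent{\sc Proof of Lemma \ref{upper}.}
Replace the rates $\lambda,\mu$ by $a\lambda,b\mu$, where
\[
b=\frac{1-\theta}{2},\qquad a=\frac{\varphi^{\theta(1-l)}}{b}.
\]
This multiplies the density \eqref{density} by
\[
Z=a^{N_+}b^{N_-}\exp\Big\{\int_0^T\big[(1-a)\lambda(\xi(t))+(1-b)\mu(\xi(t))\big]\,dt\Big\}.
\]
The new density has total mass at most one, so $\EE Z\le1$. It is therefore enough to show that $\ln Z\ge\theta S_T(\xi_T)-CT\varphi^\theta$.

Since $b<1$ and $N_+=\varphi\,\xi_T^+(1)$, relations \eqref{updown} and \eqref{version} give
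\begin{equation}\label{jumps}
\ln\big(a^{N_+}b^{N_-}\big)\ge N_+\ln(ab)\ge\theta(1-l)\,(\xi_T)_\DD^+(1)\,\varphi\ln\varphi.
\end{equation}
Since $1-b>\theta$, condition \eqref{rates} provides $\delta,C_1>0$, independent of $T$, such that
\[
(1-b)\mu(x)\ge\theta Qx+\delta(x+1)-C_1,\qquad \lambda(x)/b\le C_1(x+1)^l,\qquad x\in\mathbb{Z}^+.
\]
With $y=(x+1)/\varphi^\theta$ these inequalities yield
\[
(1-b)\mu(x)-a\lambda(x)\ge\theta Qx-C_1+\varphi^\theta(\delta y-C_1y^l)\ge\theta Qx-C\varphi^\theta,
\]
because $\delta y-C_1y^l$ is bounded below on $(0,\infty)$ when $l<1$. Hence the integral in $Z$ is at least
\[
\theta QT\varphi\int_0^1\xi_T(t)\,dt-CT\varphi^\theta.
\]
Adding \eqref{jumps} gives the required bound for $\ln Z$. \hfill$\Box$

\bigskip
\noindent{\sc Proof of Lemma \ref{lower}.}
We may assume that $f=f_\DD$. Divide $[0,T]$ into $m=\lfloor T\rfloor$ intervals of length $h=T/m\ge1$, and set
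\[
x_0=0,\qquad x_j=\lfloor\varphi f(j/m)\rfloor,\quad 1\le j\le m.
\]
Let $\HH$ be the set of trajectories that, for each $j$, move monotonically from $x_{j-1}$ at time $(j-1)h$ to $x_j$ at time $jh$. They all visit the same sequence of states, and by \eqref{ascent} they satisfy
\begin{equation}\label{count}
N_-\le N_+=\sum_{j=1}^m(x_j-x_{j-1})_+\le\varphi f^+(1)+T.
\end{equation}

Suppose that $\xi\in\HH$. For $t\in[(j-1)/m,j/m]$ the value $\xi_T(t)$ lies between $x_{j-1}/\varphi$ and $x_j/\varphi$. So $|\xi_T(t)-f(t)|$ is at most $1/\varphi$ plus the variation of $f$ on this interval, with $f(0)$ added when $j=1$. Integrating, we get
\begin{equation}\label{close}
\rho(\xi_T,f)\le\frac1\varphi+\frac{f(0)+\Var f}{m}\longrightarrow0,\qquad T\to\infty.
\end{equation}
Thus it suffices to bound $\PP(\xi\in\HH)$ from below. We do so by integrating \eqref{density} over $\HH$.

For every $\gamma>0$ there is $C_\gamma$ such that $\eta(x)\le(Q+\gamma)x+C_\gamma$ on $\mathbb{Z}^+$. Together with \eqref{close}, this gives
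\begin{equation}\label{hold}
A_T:=\sup_{u\in\HH}\int_0^T\eta(u(t))\,dt\le QT\varphi\int_0^1f(t)\,dt+o(T\varphi).
\end{equation}

Next, by \eqref{rates} and the positivity of the rates, there is $c\in(0,1)$ such that
\[
\lambda(x)\ge c(x+1)^l,\qquad\mu(x)\ge cx,\qquad x\in\mathbb{Z}^+.
\]
The $j$th interval contains $d=|x_j-x_{j-1}|\le M\varphi$ jumps, where $M=1+\sup f$. These jumps start from distinct states, and a product of $d$ distinct positive integers is at least $d!$. So the product of their rates is at least $c^d\,d!$ for a descent and at least $c^d(d!)^l$ for an ascent. Their times fill a simplex of volume $h^d/d!\ge1/d!$. Hence this volume times the product of the rates is at least
\begin{equation}\label{block}
c^d\quad\text{for a descent},\qquad\quad
c^d(d!)^{l-1}\ge c^d(M\varphi)^{-(1-l)d}\quad\text{for an ascent}.
\end{equation}
Multiplying over the intervals, we obtain
\[
\PP(\xi\in\HH)\ge e^{-A_T}\,c^{N_++N_-}\,(M\varphi)^{-(1-l)N_+}.
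\]
By \eqref{count} and \eqref{hold}, the logarithm of the right-hand side is at least
\[
-S_T(f)-o(T\varphi)-O(\varphi+T\ln\varphi).
\]
The last term is also $o(T\varphi)$, since $T$ and $\varphi$ both tend to infinity. \hfill$\Box$

\section{Discussion}

The proof is shorter than the original one for two reasons. A local upper bound requires showing that a trajectory close to $f$ in $\LL$ ascends almost as much as $f$, and it needs exponential tightness to become a global bound. These two tasks occupy most of the Appendix of \cite{LSVY}. Lemma \ref{upper} charges each trajectory its own cost, so neither task arises.

In the lower bound of \cite{LSVY}, the function $f$ is lifted away from zero, where the death rate degenerates, and its two monotone components are approximated by continuous functions. In \eqref{block}, the product of the death rates cancels the factorial in the volume of the simplex even for a descent all the way to zero. Hence $f$ can be used as it is, and its zeros and discontinuities need no separate treatment.

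The form of $S_T$ also explains the three types of scaling. Its two terms have orders $T\varphi$ and $\varphi\ln\varphi$. They are comparable under \eqref{exp}, and the second one prevails under \eqref{super}. When the first one prevails, we obtain the following statement.

\begin{corollary}\label{sub}
Let \eqref{rates} hold and let $\ln\varphi(T)/T\to0$. Then $\xi_T$ satisfies an $(\LL,\rho)$-{\rm LDP} with normalizing function $T\varphi(T)$ and rate functional $I_0$, where $I_0(f)=Q\int_0^1f(t)\,dt$ if $f\ge0$ almost everywhere, and $I_0(f)=\infty$ otherwise.
\end{corollary}

\noindent{\sc Proof.}
For $f\in\VV$ we have $S_T(f)\ge T\varphi I_0(f)$ and $S_T(f)/(T\varphi)\to I_0(f)$. As in the proof of Theorem \ref{main}, Lemma \ref{upper} gives the upper bound $-I_0(\BB)$, and Lemma \ref{lower} gives the lower bound $-I_0({\rm int}(\BB)\cap\VV)$. The latter equals $-I_0({\rm int}(\BB))$, because $\VV$ is dense in the closed cone $\{f\in\LL:f\ge0\}$, on which $I_0$ is continuous. \hfill$\Box$

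\medskip
The functional $I_0$ is lower semicontinuous but not good: the functions $n\mathbf{1}_{[0,1/n]}$ lie in one level set and have no convergent subsequence. Thus the lack of exponential tightness noted in \cite{LSVY} for subexponential scalings excludes only an LDP with a good functional. The bounds of Definition \ref{def} remain valid. Corollary \ref{sub} does not replace the local LDP of \cite{LSVY20}, which concerns the uniform metric.

\section{Appendix}

We use Helly's selection theorem \cite[Chapter VIII]{Nat}: a uniformly bounded sequence of functions on $[0,1]$ with uniformly bounded variations has a subsequence that converges at every point to a function of finite variation.

\begin{lemma}\label{good}
The functional \eqref{I} is good.
\end{lemma}

\noindent{\sc Proof.}
Let $I(f_n)\le r<\infty$, and choose the representatives $f_n=(f_n)_\DD$. Then $0\le f_n^-\le f_n^+\le r/(1-l)$, so Helly's theorem applies. Along a subsequence, $f_n$ converges pointwise to some $f\in\VV$, and $\rho(f_n,f)\to0$ by bounded convergence. Each sum in \eqref{ascent} is continuous under pointwise convergence. With \eqref{version}, this gives $f_\DD^+(1)\le f^+(1)\le\liminf f_n^+(1)$ along the subsequence. Hence $I(f)\le r$, and the set $\{I\le r\}$ is compact. \hfill$\Box$

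\end{document}
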